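\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\Asy}{\operatorname{Asy}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}
\title[Chains of entropy pairs and mixing]{Chains of entropy pairs and mixing in extensions of minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A minimal extension of a topologically mixing system is mixing as soon as
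the points of one fiber can be joined to each other by finite chains of
entropy pairs or limits of asymptotic pairs. This contains the theorem of
Zhang and Zhou that minimal systems with uniformly positive entropy are
mixing, and it proves their conjecture on relative asymptotic pairs. The
main step shows that, in a minimal system, finitely many compositions of a
proper limit of graphs of iterates and its inverse never give the full
relation. We also construct three minimal subshifts. The first has
completely positive entropy and is not mixing. The second has uniformly
positive entropy of all orders and is not mixing of order three. The third
is mixing, but its asymptotic pairs of measures are not dense. The last two
answer questions of Zhang and Zhou.
\end{abstract}
\maketitle

\section{Introduction}

Blanchard \cite{B92,B93} proposed two topological counterparts of the
Kolmogorov property. A system has uniformly positive entropy (UPE) when any
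two distinct points form an entropy pair. It has completely positive
entropy (CPE) when all its nontrivial factors have positive entropy. By
Blanchard and Lacroix \cite{BL93}, CPE means that no proper closed invariant
equivalence relation contains all entropy pairs. Song and Ye \cite{SY09}
separated the two properties among minimal systems. Barbieri and
Garc\'ia-Ramos \cite{BG21} studied a hierarchy between them, obtained by
repeatedly forming chains of entropy pairs and taking closures.

Whether a minimal system with UPE must be topologically mixing was a
question of Glasner and Weiss \cite{GW94}. Huang, Shao and Ye \cite{HSY05}
obtained mixing from UPE of all orders, and Zhang and Zhou
\cite[Theorem~1.1]{ZZ26} recently gave a positive answer in general.
Zhang and Zhou also conjectured a relative statement
\cite[Conjecture~7.3]{ZZ26}: mixing should lift through an extension of
minimal systems whose fiber relation contains a dense set of asymptotic
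pairs. They verified this when some fiber is countable, and obtained weak
mixing in general.

We prove a theorem that contains both their result and their conjecture.
Let $\Asy(T)$ be the set of pairs $(x,x')$ with $\rho(T^nx,T^nx')\to0$ as
$n\to\infty$. Two points are \emph{linked} if they are the ends of a finite
sequence in which every consecutive pair is an entropy pair or belongs to
$\overline{\Asy(T)}$. Being linked is an equivalence relation.

\begin{thm}\label{thm:main}
Let $\pi:(X,T)\to(Y,S)$ be a factor map between minimal systems. Suppose
that, for some $y\in Y$, any two points of $\pi^{-1}(y)$ are linked. If
$(Y,S)$ is mixing, then so is $(X,T)$. More generally, if $(Y,S)$ is mixing
along an infinite set $A\subset\N_0$, then so is $(X,T)$.

When $(X,T)$ is totally minimal, it is enough that $\pi^{-1}(y)$ meet only
countably many classes of linked points.
\end{thm}

Here a system is a continuous self-map $T$ of a nonempty compact metric
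space $(X,\rho)$, not necessarily invertible, and
$\N_0=\{0,1,2,\ldots\}$. Put
$N(U,V)=\{n\in\N_0:T^nU\cap V\ne\varnothing\}$. The system is
\emph{mixing along $A$} when $A\setminus N(U,V)$ is finite for all nonempty
open $U,V$, and \emph{mixing} when this holds with $A=\N_0$.

The chains in Theorem~\ref{thm:main} may leave the fiber, and their lengths
need not be bounded. The theorem of Zhang and Zhou is the case in which $Y$
is a point and all chains have length one. The factor $Y$ may be a
nontrivial system of zero entropy, so $X$ need not have UPE or even CPE.
Write $R_\pi=\{(x,x'):\pi(x)=\pi(x')\}$.

\begin{cor}\label{cor:main}
Let $(X,T)$ be minimal.
\begin{enumerate}
\item If any two distinct points are joined by a finite chain of entropy
pairs, then $(X,T)$ is mixing.
\item Let $\pi$ be a factor map onto a mixing system. If
$\overline{\Asy(T)\cap R_\pi}=R_\pi$, or if every off-diagonal pair in
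$R_\pi$ is an entropy pair, then $(X,T)$ is mixing.
\item If $T$ is a homeomorphism and the equivalence relation generated by
the entropy pairs is closed, then $(X,T)$ is mixing if and only if its
maximal zero-entropy factor is mixing.
\end{enumerate}
\end{cor}

The first alternative in (2) is \cite[Conjecture~7.3]{ZZ26}.

The proof concerns a Hausdorff limit $L\subset X^2$ of graphs of iterates
$T^{n_j}$. Mixing says that $L=X^2$ whenever $n_j\to\infty$. Zhang and Zhou
showed that $L=X^2$ if any two sections of $L$ intersect. The hypothesis of
Theorem~\ref{thm:main} leads only to a weaker property: some finite
composition of copies of $L$ and $L^{-1}$ equals $X^2$. We show that this
still forces $L=X^2$ (Theorem~\ref{thm:composition}). The idea is to apply
their result to one half of the composition, and so to halve its length
repeatedly. The difficulty is that their result applies to limits of
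graphs, and composition is not continuous in the Hausdorff metric. We
therefore find a limit of graphs that lies inside the composition and
contains the ends of every path through a certain residual set. Minimal
subsets of the space of paths then show that such paths are sufficient.

The same argument gives new characterizations of mixing. Let $\mathcal C_A$
be the set of pairs $(x,x')$ such that $\dist(T^nU,T^nV)\to0$ along $A$ for
all neighborhoods $U$ of $x$ and $V$ of $x'$. Here $\dist$ is the infimum of
the distances between points of the two sets. A \emph{$\mathcal C_A$-class}
is a class of the equivalence relation generated by $\mathcal C_A$. For
$B\subset\N_0$, put
\[
\Sigma_{k,l}(B)=\{b_1+\cdots+b_k-c_1-\cdots-c_l:b_i,c_i\in B\}.
\]

\begin{thm}\label{thm:criterion}
For a minimal system $(X,T)$ and an infinite set $A\subset\N_0$, the
following are equivalent:
\begin{enumerate}
\item $(X,T)$ is mixing along $A$.
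\item There is only one $\mathcal C_A$-class.
\item $(X,T)$ is totally minimal, and some invariant probability measure
gives positive mass to some $\mathcal C_A$-class.
\item There are $k\ge1$ and $l\ge0$ such that $N(U,V)$ meets
$\Sigma_{k,l}(B)$ for every infinite $B\subset A$ and all nonempty open
$U,V$.
\end{enumerate}
\end{thm}

The distance criterion in \cite[Theorem~1.2]{ZZ26} requires
$\mathcal C_A=X^2$, and the $\Delta^*$ criterion there corresponds to
$k=l=1$ and $A=\N_0$. Taking $l=0$ shows, for example, that a minimal system
which is mixing along $\{kn:n\in A\}$ for one $k\ge1$ is mixing along $A$.

Our last theorem shows where these results stop.

\begin{thm}\label{thm:examples}
Each of the following occurs for some minimal subshift $(X,\sigma)$.
\begin{enumerate}
\item $(x,\sigma x)$ is an entropy pair for every $x\in X$, but $X$ is not
mixing.
\item $X$ has UPE of all orders, and there are nonempty open sets
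$U_0,U_1,U_2$ such that
$U_0\cap\sigma^{-n}U_1\cap\sigma^{-2n}U_2=\varnothing$ for infinitely many
$n\ge1$.
\item $X$ is mixing, but the asymptotic pairs of the induced map $\sigma_*$
on the space $\mathcal P(X)$ of Borel probability measures are not dense in
$\mathcal P(X)^2$.
\end{enumerate}
\end{thm}

In (1), chains of entropy pairs join each point to a dense set, so the
system has CPE. Thus linked pairs cannot be replaced by limits of linked
pairs in Theorem~\ref{thm:main}, and closedness cannot be dropped from
Corollary~\ref{cor:main}(3). By (2), the conclusion of
Corollary~\ref{cor:main}(1) cannot be strengthened to mixing of order three.
This answers \cite[Problem~7.4]{ZZ26} negatively. The earlier example of
Dekking and Keane \cite{DK78} separating the two orders of mixing has zero
entropy. Part (3) answers \cite[Problem~7.1]{ZZ26} negatively.

Section~\ref{sec:prelim} collects the classical results that we use.
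Section~\ref{sec:limits} proves the composition theorem, and
Section~\ref{sec:mixing} deduces Theorems~\ref{thm:main}
and~\ref{thm:criterion}. The subshifts are built in
Section~\ref{sec:examples}. Two questions are stated in
Section~\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Minimal systems and entropy pairs}

A system is \emph{minimal} when all forward orbits are dense, and
\emph{totally minimal} when every $T^n$, $n\ge1$, is minimal. Minimal maps
are surjective. We use the following facts; see \cite{Aus88} for the first
two.

\begin{enumerate}
\item[(F1)] The maximal equicontinuous factor $\pi_\eq:X\to X_\eq$ of a
minimal system is a minimal rotation of a compact abelian group. It is
trivial exactly when the system is weakly mixing, and the system is then
totally minimal.
\item[(F2)] A factor map between minimal homeomorphisms sends nonempty open
sets to sets with nonempty interior. Hence preimages of dense $G_\delta$
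sets are dense $G_\delta$ sets.
\item[(F3)] For a minimal weakly mixing homeomorphism and $s\ge1$, the
tuples $(x,T^dx,\ldots,T^{sd}x)$ with $x\in X$ and $d\ge1$ are dense in
$X^{s+1}$ \cite{G94,KO12}.
\end{enumerate}

If $X_\eq$ is countable, or carries an invariant probability with an atom,
then it is finite. For a totally minimal system it is then trivial.

Distinct points $x,x'$ form an \emph{entropy pair} when the cover
$\{X\setminus K,X\setminus K'\}$ has positive entropy for all disjoint
closed neighborhoods $K$ of $x$ and $K'$ of $x'$. For homeomorphisms,
entropy pairs lie in $\overline{\Asy(T)}$ by \cite[Proposition~4]{BHR02}.
Since entropy pairs lift through factor maps \cite{B93}, the natural
extension gives the same for continuous surjections. The relation
$\mathcal C_A$ is closed and symmetric, and it contains $\Asy(T)$.
Consequently, in a minimal system,
\begin{equation}\label{eq:linked}
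\text{linked points lie in the same $\mathcal C_A$-class.}
\end{equation}

For the examples we need the combinatorial description of entropy tuples.
Let $T$ be a homeomorphism. A set $I\subset\Z$ is an \emph{independence set}
for $(U_1,\ldots,U_r)$ if $\bigcap_{i\in I'}T^{-i}U_{\omega(i)}$ is nonempty
for every finite $I'\subset I$ and every $\omega:I'\to\{1,\ldots,r\}$. The
tuple has \emph{positive independence density} if, for some $\delta>0$,
every finite $F\subset\Z$ contains an independence set of size at least
$\delta|F|$. A tuple of points is an \emph{IE-tuple} if every tuple of
neighborhoods of these points has positive independence density. The
IE-tuples of a given length form a closed invariant set, and the
off-diagonal ones are exactly the entropy tuples
\cite[Proposition~3.9 and Theorem~3.16]{KL07}; see also \cite{HY06,GL24}.
UPE of all orders means that every tuple is an IE-tuple.

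\subsection{Natural extensions}

The natural extension of a surjective system is the homeomorphism
$\widehat T$ obtained by applying $T$ in each coordinate of
\[
\widehat X=\{(x_m)_{m\ge0}:Tx_{m+1}=x_m\text{ for all }m\}.
\]
It is minimal when $T$ is. The coordinate maps $\tau_m$ are factor maps, so
$N(\tau_m^{-1}U,\tau_m^{-1}V)=N(U,V)$. Any two nonempty open subsets of
$\widehat X$ contain nonempty open sets $\tau_m^{-1}U$ and $\tau_m^{-1}V$
with a common $m$. Hence each of conditions (1) and (4) of
Theorem~\ref{thm:criterion} holds for $T$ exactly when it holds for
$\widehat T$. A factor map between surjective systems induces one between
their natural extensions.

\section{Limit relations}\label{sec:limits}

\subsection{Paths and sections}

Let $T$ be surjective and let $\Gamma_n=\{(x,T^nx):x\in X\}$. A
\emph{limit relation} is a set $L=\lim_j\Gamma_{n_j}$, the limit being taken
in the Hausdorff metric on the nonempty compact subsets of $X^2$. The $n_j$
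are arbitrary nonnegative integers, or arbitrary integers if $T$ is a
homeomorphism. If $(n_j)$ is a strictly increasing sequence in $A$, we call
$L$ a limit relation \emph{along $A$}. Every sequence of graphs has a
convergent subsequence.

For $W\subset X^2$, write $W(x)=\{x':(x,x')\in W\}$ and
$W^{-1}=\{(x',x):(x,x')\in W\}$. Given a nonempty word
$\eps=(\eps_1,\ldots,\eps_k)$ of signs $\pm1$, an \emph{$\eps$-path} for $L$
is a tuple $(x_0,\ldots,x_k)$ with $(x_{i-1},x_i)\in L^{\eps_i}$ for all
$i$. Let $L^\eps$ be the set of pairs $(x_0,x_k)$ of ends of $\eps$-paths.
We write
\[
\alpha_m=(1,-1,1,-1,\ldots,1,-1)
\]
for the alternating word of length $2m$. Thus $(x,x')\in L^{\alpha_1}$ means
$L(x)\cap L(x')\ne\varnothing$. An $\alpha_m$-path read backwards is again
an $\alpha_m$-path.

\begin{lem}\label{lem:basic}
Let $(X,T)$ be minimal and let $L=\lim_j\Gamma_{n_j}$.
\begin{enumerate}
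\item Both projections of $L$ equal $X$, and $(T\times T)L=L$. Each $L^\eps$
is closed and forward invariant.
\item $\pi_\eq$ is constant on each set $L^\eps(x)$.
\item If $L$ is a limit relation along $A$, then
$\mathcal C_A\subset L^{\alpha_1}$.
\item If every limit relation along $A$ equals $X^2$, then $(X,T)$ is mixing
along $A$.
\end{enumerate}
\end{lem}

\begin{proof}
The first sentence of (1) holds for graphs and passes to limits. The second
follows because the $\eps$-paths form a compact forward invariant set.

For (2), let $X_\eq$ be the rotation by $a$, and pass to a subsequence with
$n_ja\to g$. Then $\pi_\eq(x')=\pi_\eq(x)+g$ for all $(x,x')\in L$.

For (3), let $(x,x')\in\mathcal C_A$. There are $u_r\to x$, $u_r'\to x'$ and
$j_r\to\infty$ with $\rho(T^{n_{j_r}}u_r,T^{n_{j_r}}u_r')\to0$. Any
accumulation point of $T^{n_{j_r}}u_r$ lies in $L(x)\cap L(x')$.

For (4), if $A\setminus N(U,V)$ is infinite, a limit relation along this set
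misses $U\times V$.
\end{proof}

The map $x\mapsto L(x)$ is upper semicontinuous. By Fort's theorem
\cite{Fort51}, its points of continuity for the Hausdorff metric form a
dense $G_\delta$ set, which we denote by $D_L$.

The next proposition is due to Zhang and Zhou \cite[Proposition~3.3]{ZZ26},
who state it for increasing sequences of times. We need arbitrary
sequences, so we include a proof. It is their induction, with a shorter
selection of the point $z$.

\begin{prop}\label{prop:pairs}
Let $T$ be a minimal homeomorphism and let $L=\lim_j\Gamma_{n_j}$. If
$L^{\alpha_1}=X^2$, then $L=X^2$.
\end{prop}

\begin{proof}
The system is weakly mixing by Lemma~\ref{lem:basic}(2) and (F1). Let $E_s$
be the closed invariant set of $s$-tuples $(v_i)$ with
$\bigcap_iL(v_i)\ne\varnothing$. We know that $E_2=X^2$. Assume that
$E_s=X^s$ for some $s\ge2$. Fix $d\ge1$, and take $b$ such that all the
points $x_i=T^{id}b$, $0\le i<s$, lie in $D_L$.

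For a closed set $B\subset X$, the set
\[
G(B)=\Bigl\{(v_i)\in X^s:B\cap\bigcap_iL(v_i)\ne\varnothing\Bigr\}
\]
is closed. If finitely many closed balls $B$ cover $X$, the sets $G(B)$
cover $X^s$, so their interiors have dense union. Hence
$(x_i)\in\overline{\Int G(B)}$ for balls $B$ of arbitrarily small radius.
Let $z$ be an accumulation point of their centers as the radii tend to
zero. Then
\begin{equation}\label{eq:z}
(x_i)\in\overline{\Int G(B)}
\quad\text{for every closed neighborhood $B$ of $z$.}
\end{equation}
In particular $z\in L(x_0)\cap L(x_1)$. By invariance, the points
$y_0=T^{-d}z$ and $y_i=T^{id}z$, $1\le i<s$, satisfy $y_i\in L(x_i)$.

Let $\eta>0$. By \eqref{eq:z} and continuity of $L(\cdot)$ at each $x_i$,
there are nonempty open sets $O_i$ such that
$\prod_iO_i\subset G(\overline{B_\eta(z)})$ and $L$ meets each
$O_i\times B_\eta(y_i)$. For some $j>1/\eta$ we can therefore choose
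$v_i\in O_i$ with $T^{n_j}v_i\in B_\eta(y_i)$ for all $i$. Take
$z'\in\bigcap_iL(v_i)$ with $\rho(z,z')\le\eta$. Then
\[
T^{n_j}z'\in\bigcap_iL(T^{n_j}v_i).
\]
As $\eta\to0$, the points $T^{n_j}z'$ accumulate at a point of
$L(z)\cap\bigcap_iL(y_i)$. Thus $(x,T^dx,\ldots,T^{sd}x)\in E_{s+1}$ for
$x=T^{-d}z$, and then for every $x$ by minimality. Since $d$ was arbitrary,
(F3) gives $E_{s+1}=X^{s+1}$.

It follows by compactness that the closed invariant set $\bigcap_xL(x)$ is
nonempty. It is therefore all of $X$.
\end{proof}

\subsection{Compositions}

Let $T$ be a homeomorphism and $L=\lim_j\Gamma_{n_j}$. Call $(m_r)$ an
\emph{$\eps$-sequence} if
\[
m_r=\eps_1n_{j_1(r)}+\cdots+\eps_kn_{j_k(r)},
\qquad\min_ij_i(r)\longrightarrow\infty.
\]
For such a sequence and every rearrangement $\eps'$ of $\eps$,
\begin{equation}\label{eq:rearrange}
u_r\to x,\quad T^{m_r}u_r\to x'
\quad\Longrightarrow\quad(x,x')\in L^{\eps'}.
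\end{equation}
To see this, apply the $k$ powers of $T$ to $u_r$ in the order given by
$\eps'$, and pass to a subsequence along which the intermediate points
converge.

\begin{lem}\label{lem:compose}
Let $T$ be a homeomorphism, $L$ a limit relation and $\eps$ a word of signs.
There are a limit relation $M$ and a dense $G_\delta$ set $D\subset X$ such
that:
\begin{enumerate}
\item $M\subset L^{\eps'}$ for every rearrangement $\eps'$ of $\eps$;
\item $(x_0,x_k)\in M$ for every $\eps$-path $(x_0,\ldots,x_k)$ all of whose
points lie in $D$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:rearrange}, it suffices to obtain (2) with
$M=\lim_r\Gamma_{m_r}$ for an $\eps$-sequence $(m_r)$. We use induction on
$k$. For $k=1$, take $M=L^{\eps_1}$ and $D=X$.

Let $M'=\lim_r\Gamma_{m'_r}$ and $D'$ be given for $(\eps_2,\ldots,\eps_k)$.
Put $D=D'\cap D_{M'}$ and
\[
M_j=\{(x,z):(T^{\eps_1n_j}x,z)\in M'\}
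=\lim_{r\to\infty}\Gamma_{\eps_1n_j+m'_r}.
\]
Let $M$ be a subsequential limit of $(M_j)$. For each $j$, choose
$r(j)\ge j$ so that $\Gamma_{\eps_1n_j+m'_{r(j)}}$ is within $1/j$ of $M_j$.
This exhibits $M$ as a limit of graphs along an $\eps$-sequence.

Let $(x_0,\ldots,x_k)$ be an $\eps$-path in $D$. By induction,
$x_k\in M'(x_1)$. Since $(x_0,x_1)\in L^{\eps_1}=\lim_j\Gamma_{\eps_1n_j}$,
there are $u_j\to x_0$ with $T^{\eps_1n_j}u_j\to x_1$. As $x_1\in D_{M'}$,
there are $z_j\in M'(T^{\eps_1n_j}u_j)$ with $z_j\to x_k$. Then
$(u_j,z_j)\in M_j$ for every $j$, and so $(x_0,x_k)\in M$.
\end{proof}

The intermediate points of a given path may all lie outside $D$. The next
lemma uses minimality to find enough paths inside $D$.

\begin{lem}\label{lem:generic}
Let $T$ be a minimal homeomorphism, let $L$ be a limit relation with
$L^\eps=X^2$, and let $D\subset X$ be a dense $G_\delta$ set. Then the pairs
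of ends of $\eps$-paths in $D$ are dense in $X^2$.
\end{lem}

\begin{proof}
Fix $d\in\Z$. The $\eps$-paths $(x_0,\ldots,x_k)$ with $x_k=T^dx_0$ form a
nonempty compact set, invariant under $T\times\cdots\times T$. Let $\Omega$
be a minimal subset of it. Each coordinate map $\Omega\to X$ is a factor map
between minimal homeomorphisms. By (F2), $\Omega\cap D^{k+1}$ is dense in
$\Omega$. The ends of the paths in $\Omega$ fill $\Gamma_d$, because the
initial points fill $X$. Hence the closure of the set in the statement
contains $\Gamma_d$. Finally, $\bigcup_d\Gamma_d$ is dense in $X^2$.
\end{proof}

\begin{thm}\label{thm:composition}
Let $(X,T)$ be minimal and let $L$ be a limit relation. If $L^\eps=X^2$ for
some word of signs $\eps$, then $L=X^2$.
\end{thm}

\begin{proof}
We begin with a homeomorphism. Both projections of $L$ are onto, so
appending signs to $\eps$ preserves the hypothesis. We may thus assume that
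$\eps$ is a rearrangement of $\alpha_{2^q}$ for some $q\ge0$. By
Lemma~\ref{lem:generic}, the closed relation provided by
Lemma~\ref{lem:compose} for $\eps$ is dense, and hence equals $X^2$.
Lemma~\ref{lem:compose}(1) then gives $L^{\alpha_{2^q}}=X^2$.

We claim that, for every $m\ge1$,
\begin{equation}\label{eq:halving}
L^{\alpha_{2m}}=X^2\quad\Longrightarrow\quad L^{\alpha_m}=X^2.
\end{equation}
Take $M$ and $D$ from Lemma~\ref{lem:compose} for the word $\alpha_m$. If
$(x_0,\ldots,x_{4m})$ is an $\alpha_{2m}$-path in $D$, then
\[
(x_0,x_1,\ldots,x_{2m})\quad\text{and}\quad(x_{4m},x_{4m-1},\ldots,x_{2m})
\]
are $\alpha_m$-paths in $D$. Hence $x_{2m}\in M(x_0)\cap M(x_{4m})$. By
Lemma~\ref{lem:generic}, the closed relation $M^{\alpha_1}$ equals $X^2$.
Proposition~\ref{prop:pairs}, applied to $M$, gives $M=X^2$. Since
$M\subset L^{\alpha_m}$, the claim follows.

Using \eqref{eq:halving} $q$ times, we reach $L^{\alpha_1}=X^2$. One more
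application of Proposition~\ref{prop:pairs} gives $L=X^2$.

Now let $T$ be noninvertible and $L=\lim_j\Gamma_{n_j}$. Along a
subsequence, the graphs of $\widehat T^{n_j}$ converge to a relation
$\widehat L$, and $(\tau_m\times\tau_m)\widehat L=L$ for all $m$. Being
closed, $\widehat L$ consists of all pairs whose $m$th coordinates lie in
$L$ for every $m$. Given $\hat x,\hat x'\in\widehat X$, let $\Omega_m$ be the
nonempty compact set of $\eps$-paths for $L$ from $\tau_m\hat x$ to
$\tau_m\hat x'$. Applying $T$ to all points maps $\Omega_{m+1}$ into
$\Omega_m$. The inverse limit of these sets is nonempty, and its elements
are $\eps$-paths for $\widehat L$ from $\hat x$ to $\hat x'$. The invertible
case gives $\widehat L=\widehat X^2$, and therefore $L=X^2$.
\end{proof}

\section{Mixing}\label{sec:mixing}

\subsection{Sections of positive measure}

To handle chains of unbounded length we use \cite[Lemma~6.2]{ZZ26}, which
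rests on an idea of McMahon \cite{McM78}. We recall the short argument.

\begin{lem}\label{lem:null}
Let $(X,T)$ be minimal and weakly mixing, let $\mu$ be an invariant
probability, and let $W\subset X^2$ be closed and forward invariant. If
$\mu(W(x))>0$ for some $x$, then $W=X^2$.
\end{lem}

\begin{proof}
Closedness gives $\mu(W(x_i)\setminus W(x))\to0$ whenever $x_i\to x$, and
invariance gives $W(x)\subset T^{-1}W(Tx)$. Thus $\mu(W(x))$ is upper
semicontinuous and does not decrease along orbits. By minimality it is a
constant $c>0$. The same two observations now show that
$\mu(W(x)\triangle W(x'))$ is a continuous $(T\times T)$-invariant function
of $(x,x')$. By weak mixing it is constant, hence zero. The closed set
$\bigcap_xW(x)$ equals the intersection over a countable dense set of points
$x$, so it has measure $c$. It is forward invariant, and therefore equals
$X$.
\end{proof}

Applying this lemma to $W=L^\eps$ and using Theorem~\ref{thm:composition},
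we obtain the following statement.

\begin{cor}\label{cor:dichotomy}
Let $(X,T)$ be minimal and weakly mixing, and let $L$ be a limit relation.
If $\mu(L^\eps(x))>0$ for some word $\eps$, point $x$ and invariant
probability $\mu$, then $L=X^2$.
\end{cor}

\subsection{Applications}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Suppose that $Y$ is mixing along $A$, and let $L$ be a limit relation of $X$
along $A$. We first check that
\begin{equation}\label{eq:projection}
(\pi\times\mathrm{id})L=Y\times X.
\end{equation}
This step also appears in \cite[Section~7.2]{ZZ26}. Let $O\subset Y$ and
$V\subset X$ be nonempty and open. If $T$ and $S$ are homeomorphisms, then
$T^{-n}V$ meets $\pi^{-1}O$ exactly when $S^nO$ meets $\pi(V)$. By (F2),
this holds for all large $n\in A$. Passing to natural extensions shows that
$A\setminus N(\pi^{-1}O,V)$ is finite in the general case too. Hence the
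closed set $(\pi\times\mathrm{id})L$ meets $\overline O\times\overline V$,
which proves \eqref{eq:projection}.

Choose one point $x_i$ from each class of linked points that meets
$\pi^{-1}(y)$. Let $z\in X$. By \eqref{eq:projection}, there is
$x\in\pi^{-1}(y)$ with $(x,z)\in L$. By \eqref{eq:linked} and
Lemma~\ref{lem:basic}(3), $(x_i,x)\in L^{\alpha_m}$ for some $i$ and $m$.
Writing $(\alpha_m,1)$ for $\alpha_m$ followed by the sign $1$, we get
\begin{equation}\label{eq:cover}
X=\bigcup_i\ \bigcup_{m\ge1}L^{(\alpha_m,1)}(x_i).
\end{equation}
The inner union is increasing, since $L^{\alpha_1}$ contains the diagonal.
By Lemma~\ref{lem:basic}(2), $\pi_\eq$ is constant on it. If there is one
class, $X_\eq$ is trivial. If there are countably many, $X_\eq$ is
countable, and total minimality makes it trivial. In both cases $X$ is
weakly mixing.

Any invariant probability gives positive mass to one of the countably many
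closed sets in \eqref{eq:cover}. Corollary~\ref{cor:dichotomy} gives
$L=X^2$, and Lemma~\ref{lem:basic}(4) finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:main}}]
For (1), take $Y$ to be a point. In (2), any two points of a fiber are
linked by a chain of length one. In (3), the relation generated by the
entropy pairs is closed and invariant. By \cite{BL93}, its classes are the
fibers of the maximal zero-entropy factor. Theorem~\ref{thm:main} gives one
implication, and the other holds because mixing passes to factors.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:criterion}}]
By Lemma~\ref{lem:basic}(3), the $\mathcal C_A$-class of $x$ is contained in
the increasing union $\bigcup_mL^{\alpha_m}(x)$ for every limit relation $L$
along $A$. The class is an $F_\sigma$ set, since $\mathcal C_A$ is closed.

$(1)\Rightarrow(2)$. Given nonempty open $U,V$ and a small open ball, both
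$T^nU$ and $T^nV$ meet the ball for all large $n\in A$. Thus
$\mathcal C_A=X^2$.

$(2)\Rightarrow(3)$. Lemma~\ref{lem:basic}(2) shows that $X_\eq$ is trivial,
so $X$ is totally minimal. The only class has full measure.

$(3)\Rightarrow(1)$. The map $\pi_\eq$ is constant on the given class, so
the image of the measure has an atom. Hence $X_\eq$ is trivial and $X$ is
weakly mixing. For every limit relation $L$ along $A$, some
$L^{\alpha_m}(x)$ has positive measure. Now apply
Corollary~\ref{cor:dichotomy} and Lemma~\ref{lem:basic}(4).

For the last two implications we may assume that $T$ is a homeomorphism.

$(1)\Rightarrow(4)$. Take any $k\ge1$ and $l\ge0$, and fix
$t\in\Sigma_{k-1,l}(B)$, an empty sum being zero. For large $b\in B$, the
set $T^b(T^tU)$ meets $V$, so $b+t\in N(U,V)$.

$(4)\Rightarrow(1)$. Let $L=\lim_j\Gamma_{n_j}$ be a limit relation along
$A$, and let $\eps$ consist of $k$ positive and $l$ negative signs. Given
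$x,x'\in X$, apply (4) to $B=\{n_j:j\ge r\}$ and the balls of radius $1/r$
about $x$ and $x'$. This yields an $\eps$-sequence $(m_r)$ and points
$u_r\to x$ with $T^{m_r}u_r\to x'$. By \eqref{eq:rearrange}, $L^\eps=X^2$.
Theorem~\ref{thm:composition} gives $L=X^2$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{A common construction}

Each example is the intersection of a decreasing sequence of mixing shifts
of finite type (SFTs). This is a standard way to produce minimal subshifts;
see \cite{DGS76,Tal21}. Entropy comes from leaving a set of positive density
undetermined, as in the usual Toeplitz constructions. The work lies in
imposing a new long-range restriction at each stage while keeping both these
free positions and mixing.

We write $\sigma x(i)=x(i+1)$. An SFT $Z$ has \emph{window} $m\ge2$ if it
contains every sequence all of whose subwords of length $m$ occur in $Z$.
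Let $p$ be periodic. A sequence has \emph{$p$-tails} if it agrees with a
shift of $p$ on some left half-line and with a shift of $p$ on some right
half-line. It is a \emph{passage} for $p$ if it agrees with $p$ on a left
half-line and with $\sigma p$ on a right half-line.

\begin{lem}\label{lem:component}
Let an SFT $Z'$ contain a periodic point $p$ and a passage for $p$. Then
some mixing SFT $Z\subset Z'$ contains every point of $Z'$ with $p$-tails.
\end{lem}

\begin{proof}
Present $Z'$ by a finite directed graph, and let $Z$ correspond to the
strongly connected component containing the cycle of $p$. A path with both
tails in this component never leaves it. If $P$ is a period of $p$, the
component has a closed path of length $P$. The passage gives one of length
congruent to $-1$ modulo $P$. So the component is aperiodic.
\end{proof}

Stage $j$ consists of a mixing SFT $Z_j$, a point $p_j\in Z_j$ with a period
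$P_j$, and a family of disjoint finite intervals called \emph{slots}. Each
slot carries a list of words of its length, including the word that $p_j$
shows there. A \emph{filling} is a sequence that equals $p_j$ off the slots
and shows a listed word on each slot. We require the following.
\begin{enumerate}
\item[(S1)] The slots and their lists are invariant under translation by
$3P_j$, and the union $W_j$ of the slots is disjoint from $W_j+P_j$.
\item[(S2)] Every filling belongs to $Z_j$.
\end{enumerate}
At stage $1$ there are no slots, $p_1$ is constant and $P_1=1$. Let $m$ be a
window for $Z_j$. We reach stage $j+1$ in two steps.

\emph{Step 1.} Each example specifies an integer $\ell_j\ge j$, a finite
interval $J_j$, and a finite set $Q_j\ni p_j$ of points of $Z_j$ that equal
$p_j$ off $J_j$. Since $Z_j$ is mixing, it has a word $w_j$ containing all
its words of length $\ell_j$. It also has a point $q$ that equals $p_j$ off
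a finite interval $J'$ and shows $w_j$ inside $J'$. After translating $q$ by
a multiple of $P_j$, we may assume that $J'$ is at distance more than $m$
from $J_j$. Let $H$ be a finite interval containing the $m$-neighborhood of
$J_j\cup J'$. Choose $P=P_{j+1}$ with
\[
P\equiv P_j\pmod{3P_j},\qquad P>|H|+P_j+3m.
\]
Obtain $p_{j+1}$ from $p_j$ by writing $q|_{J'}$ on every interval $J'+tP$,
$t\in\Z$. Discard the slots that meet $H+P\Z$. Add the slots $J_j+3tP$,
$t\in\Z$, with the list $\{x|_{J_j}:x\in Q_j\}$; these form
\emph{generation $j$}. We take $P$ so large that the density of each earlier
generation is multiplied by at least $1-2^{-j}$.

Condition (S1) persists. For two retained slots this follows from the
congruence. For a retained slot and a new one it follows because retained
slots avoid $H+P\Z$. For two new slots it follows from $P>|H|$.

Every new filling lies in $Z_j$. Indeed, consider an interval of length $m$.
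If it meets $(J_j\cup J')+P\Z$, then the filling agrees on it with a
translate of a point of $Q_j\cup\{q\}$. Otherwise the filling agrees on it
with a filling of stage $j$.

\emph{Step 2.} Each example next specifies an SFT $F_j$ containing all new
fillings, and a finite set $\Theta_j\subset Z_j\cap F_j$ of points with
$p_{j+1}$-tails, one of which is a passage for $p_{j+1}$. Choose $R_j$ so
large that, in every new filling and every point of $\Theta_j$, each subword
of length $R_j$ contains $w_j$. The points of $Z_j\cap F_j$ with this
property form an SFT. Apply Lemma~\ref{lem:component} to it and call the
result $Z_{j+1}$. It contains $\Theta_j$ and the new fillings that differ
from $p_{j+1}$ on finitely many slots. Since it is closed, (S2) holds.

Finally, put $X=\bigcap_jZ_j$. This nonempty subshift is contained in every
$F_j$.

\begin{lem}\label{lem:construction}
The subshift $X$ is minimal, and every word of $Z_j$ of length at most
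$\ell_j$ occurs in $X$. If $I\subset J_j$ is an interval, then the cylinder
sets $\{x\in X:x|_I=y|_I\}$, $y\in Q_j$, have positive independence density.
\end{lem}

\begin{proof}
The word $w_j$ occurs with bounded gaps in every point of $X$, and
$\ell_j\to\infty$. This gives the first sentence.

At any stage $k>j$, consider the integers $t$ for which $J_j+t$ is a slot of
generation $j$. They form a periodic set of density at least some
$\delta>0$ that does not depend on $k$. By (S2), it is an independence set
for the corresponding cylinders of $Z_k$, and so are its translates. Given a
finite $F\subset\Z$, averaging yields a translate that meets $F$ in at least
$\delta|F|$ points. The same subset of $F$ arises for infinitely many $k$.
By compactness it is an independence set in $X$.
\end{proof}

Two of the examples maintain one further property. Let $[x,y]_c$ equal $x$
on $(-\infty,c)$ and $y$ on $[c,\infty)$.
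\begin{enumerate}
\item[(S3)] There are $c,c'\in\Z$ such that $[p_j,\sigma p_j]_c$ and
$[\sigma p_j,p_j]_{c'}$ belong to $Z_j$.
\end{enumerate}
This holds at stage $1$, and it depends on $c,c'$ only modulo $P_j$. Suppose
that it holds at stage $j$. The point $p_{j+1}\in Z_j$ agrees with $p_j$ on
an interval of length $P_j+3m$. Placing the cuts in that interval, we find
$c,c'$ with
\begin{equation}\label{eq:cuts}
[p_{j+1},\sigma p_{j+1}]_c\in Z_j,\qquad
[\sigma p_{j+1},p_{j+1}]_{c'}\in Z_j.
\end{equation}
The first of these points is a passage. If both belong to $F_j$, we can put
them in $\Theta_j$, and then (S3) holds at stage $j+1$.

\subsection{Completely positive entropy}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:examples}(1)}]
Let $Z_1$ consist of the sequences in $\{0,1,2\}^\Z$ with
$|x(i)-x(i+1)|\le1$ for all $i$. At stage $j$, take $c<-j-m$ and $c'>j+m$ in
(S3). The sequence $q_j$ that equals $\sigma p_j$ on $J_j=[c,c')$ and $p_j$
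elsewhere belongs to $Z_j$. Put $Q_j=\{p_j,q_j\}$ and $\ell_j=j$.

The points $p_{j+1}$ and $p_j$ agree within distance one of every slot of
stage $j+1$. By induction, every filling $x$ of that stage satisfies
\begin{equation}\label{eq:twovalues}
x(i)\in\{p_{j+1}(i),p_{j+1}(i+1)\}\qquad(i\in\Z).
\end{equation}
So do the two points in \eqref{eq:cuts}, which we take as $\Theta_j$. Since
$p_{j+1}\in Z_1$, every sequence satisfying \eqref{eq:twovalues} lies in
\[
F_j=\{x:|x(i)-x(i+P_{j+1})|\le1\text{ for all }i\}.
\]
This completes the choices.

The symbols $0$ and $2$ both occur in $X$, but never at distance $P_{j+1}$.
As $P_j\to\infty$, the subshift is not mixing. Let $p\in X$ be an
accumulation point of $(p_j)$. For each $k$ there is $j>k$ with $p_j=p$ on
$[-k,k+1]$. On $[-k,k]$, the two points of $Q_j$ then agree with $p$ and
$\sigma p$. By Lemma~\ref{lem:construction}, $(p,\sigma p)$ is an IE-pair.
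By minimality, so is $(x,\sigma x)$ for every $x\in X$. These are entropy
pairs, since $X$ has no fixed point.
\end{proof}

\subsection{Mixing of order three}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:examples}(2)}]
Let $Z_1=\{0,1,2\}^\Z$ and $\ell_j=j$. Since $Z_j$ is mixing, we can choose
$J_j\supset[-j,j]$ and $Q_j$ so that the points of $Q_j$ show on $[-j,j]$
all words of $Z_j$ of length $2j+1$. By Lemma~\ref{lem:construction}, $X$
will have UPE of all orders.

For Step 2, write $p=p_{j+1}$. For a large $n=n_j\ge j$ with
$n\equiv P\pmod{3P}$, let
\[
F_j=\{x:\text{for every }i,\text{ two of }x(i),\,x(i+n),\,x(i+2n)
\text{ are equal}\}.
\]
By (S1), at most one of $i,i+n,i+2n$ lies in a slot. A filling shows $p(i)$
at the others, so all fillings lie in $F_j$.

It remains to find a passage in $Z_j\cap F_j$. By mixing, some $y\in Z_j$
equals $p$ off a finite interval and equals $\sigma p$ on an interval
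$[c-m,c+m]$. Then $z=[y,\sigma p]_c\in Z_j$. Translating by a multiple of
$P$ and then taking $n$ large, we place both intervals inside $[m,n-m)$. Let
$a,b,u,v$ be the words that $p,\sigma p,y,z$, respectively, show on $[0,n)$.
Consider
\[
\theta=\cdots a\,a\,a\,u\,u\,v\,b\,b\,b\cdots,
\]
with the blocks starting at multiples of $n$. The first $m$ symbols of $u$
and of $v$, and the last $m$ symbols of $u$, are those of $a$. The last $m$
symbols of $v$ are those of $b$. Hence $\theta\in Z_j$, and $\theta$ is a
passage for $p$. We have $v(r)=u(r)$ for $0\le r<c$ and $v(r)=b(r)$ for
$c\le r<n$. Each sequence $(\theta(r+tn))_{t\in\Z}$ therefore splits into
constant runs of length at least two. So $\theta\in F_j$, and we take
$\Theta_j=\{\theta\}$.

The sets $U_s=\{x\in X:x(0)=s\}$, $s=0,1,2$, are nonempty. Since
$X\subset F_j$, the set $U_0\cap\sigma^{-n_j}U_1\cap\sigma^{-2n_j}U_2$ is
empty for every $j$.
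\end{proof}

\subsection{Asymptotic pairs of measures}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:examples}(3)}]
Let $Z_1$ consist of the sequences in $\{0,1,2,3\}^\Z$ with
$|x(i)-x(i+1)|\le1$ for all $i$. We maintain (S3) and take $Q_j=\{p_j\}$, so
that $p_j$ is the only filling of stage $j$.

Put $\Lambda=j+R_1+\cdots+R_{j-1}$. Choose a finitely supported
$h:\Z\to\N_0$ that rises by unit steps from $0$ to $P_j$, equals $P_j$ on
$[0,\Lambda]$, and then falls by unit steps to $0$. Using shifts of the two
points in (S3), we can place the steps more than $m$ apart and in such a way
that the sequences
\[
y_r(i)=p_j\bigl(i+\min\{r,h(i)\}\bigr)\qquad(0\le r\le P_j)
\]
all belong to $Z_j$. Note that $y_0=p_j$, that $y_r=\sigma^rp_j$ on
$[0,\Lambda]$, and that $|y_r(i)-y_{r-1}(i)|\le1$. Let $J_j=[-K,K]$ contain
the support of $h$, put $\ell_j=K+2\Lambda$, and carry out Step 1.

Let $\beta_s=(P_j+2)^s$ for $s=1,2,3$, and put
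\[
F_j=\Bigl\{x:\Bigl|x(i)-\frac13\sum_{s=1}^3x(i+\beta_sP)\Bigr|\le1
\text{ for all }i\Bigr\}.
\]
This SFT contains $p_{j+1}$ and the points in \eqref{eq:cuts}, since they
satisfy \eqref{eq:twovalues}.

For $t\in\N_0^3$, write $|t|=t_1+t_2+t_3$. The map
$t\mapsto t\cdot\beta$ is injective on $\{|t|\le P_j\}$. For
$0\le r\le P_j$, define $g_r:\Z\to\N_0$ by $g_r(t\cdot\beta)=r-|t|$ when
$|t|\le r$, and $g_r=0$ elsewhere. Obtain $\theta_r$ from $p_{j+1}$ by
writing $y_{g_r(k)}|_{J_j}$ on $J_j+kP$ for every $k\in\Z$. As in Step 1,
$\theta_r\in Z_j$. It differs from $p_{j+1}$ at finitely many places, none
of them to the left of $J_j$, and it equals $y_r$ on $J_j$.

We check that $\theta_r\in F_j$. Only positions $i\in J_j+kP$ need
attention. If $g_r(k)>0$, then $g_r(k+\beta_s)=g_r(k)-1$ for all $s$, and
the inequality follows. If $g_r(k)=0$, then $g_r(k+\beta_s)>0$ for at most
one $s$. Indeed, suppose that $k+\beta_s=t\cdot\beta$ and
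$k+\beta_{s'}=t'\cdot\beta$ with $s\ne s'$ and $|t|,|t'|<r$. Injectivity
gives $t+e_{s'}=t'+e_s$, where $e_1,e_2,e_3$ are the unit vectors. Hence
$t_s\ge1$ and $k=(t-e_s)\cdot\beta$, so $g_r(k)>0$, a contradiction. Thus at
most one term of the average differs from $\theta_r(i)$, and it differs by
at most $3$. We let $\Theta_j$ consist of all the $\theta_r$ and the points
in \eqref{eq:cuts}.

To prove mixing, fix words $u,v$ of $X$ of length $k$. Let $N_j$ be the set
of $n\ge0$ such that some point of $Z_j$ shows $u$ at position $0$ and $v$
at position $n$. We claim that $N_{j+1}=N_j$ for $j>k$. Elements
$n\le K+\Lambda$ of $N_j$ survive, because $n+k\le\ell_j$. Let
$n>K+\Lambda$. Both $p_j$ and $p_{j+1}$ lie in $Z_{k+1}$, so each of their
subwords of length $R_k\le\Lambda$ contains $u$ and $v$. Hence $p_{j+1}$
shows $u$ on $I-n$ for some interval $I\subset[0,\Lambda]$, and some $y_r$
shows $v$ on $I$. As $I-n$ lies to the left of $J_j$, the point
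$\theta_r\in Z_{j+1}$ shows both words, which proves the claim. By
compactness, the corresponding set for $X$ is $N_{k+1}$. It is cofinite
because $Z_{k+1}$ is mixing.

Finally, let $f(x)=x(0)$ and let $(\mu,\nu)$ be asymptotic for $\sigma_*$.
Then $\int f\circ\sigma^n\,d(\mu-\nu)\to0$. Integrating the inequality that
defines $F_j$ and letting $j\to\infty$ gives
\[
\Bigl|\int f\,d\mu-\int f\,d\nu\Bigr|\le2.
\]
This is a closed condition. It fails for the Dirac masses at points
$x,x'\in X$ with $x(0)=0$ and $x'(0)=3$.
\end{proof}

\section{Questions}\label{sec:questions}

Theorem~\ref{thm:main} applies to systems without UPE when the factor is
nontrivial. For the trivial factor, we have not been able to decide whether
the hypothesis of Corollary~\ref{cor:main}(1) is strictly weaker than UPE.

\begin{problem}
Suppose that any two distinct points of a minimal system are joined by a
finite chain of entropy pairs. Must the system have UPE?
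\end{problem}

Lemmas~\ref{lem:compose} and~\ref{lem:generic} use no property of $\Z$
beyond commutativity. Proposition~\ref{prop:pairs}, however, uses three-term
progressions, and these degenerate in groups of exponent two.

\begin{problem}
Does Theorem~\ref{thm:composition} hold for minimal actions of
$\bigoplus_{\N}\Z/2\Z$?
\end{problem}

\end{document}
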